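\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sA}{\mathscr A}
\newcommand{\cR}{\mathcal R}

\title[A short proof for shifted equal totients]
{A Short Proof of the Diagonal Decomposition for Shifted Equal Values of
Euler's Totient Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_h^\varphi(x)$ count the $n\le x$ with $\varphi(n)=\varphi(n+h)$.
We give a short proof that
\[
 S_h^\varphi(x)=D_{h,>Y}^\varphi(x)
 +O\!\left(x\exp\left\{-\tfrac12\sqrt{\log x\,\log_2x}
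 +O\bigl(\sqrt{\log x}\bigr)\right\}\right),
\]
uniformly for $1\le h\le x$ and $2\le Y\le\exp\sqrt{\log x\,\log_2x}$.
The term $D_{h,>Y}^\varphi(x)$ counts the Graham--Holt--Pomerance
solutions whose totient has a prime factor above $Y$, and it vanishes for
odd $h$. The estimate contains both the fixed-rank and the moving-rank
theorem of Li, in a wider range of shifts. As in work of Fatehizadeh and
Luca on $\sigma$, we split off the largest prime factors $p$ of $n$ and
$q$ of $n+h$. A congruence settles the case in which $\gcd(p-1,q-1)$ is
small, and a divisibility identity settles the case in which it is large.
The deepest input is the Brun--Titchmarsh inequality.
\end{abstract}

\maketitle

\section{Introduction}

Write $P^+(m)$ for the greatest prime factor of $m$, where $P^+(1)=1$,
write $\rad(m)$ for the product of the primes dividing $m$, and write
$\log_j$ for the $j$th iterate of the logarithm. This note concerns
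\[
 S_h^\varphi(x)=\#\{n\le x:\varphi(n)=\varphi(n+h)\}\qquad(h\ge1).
\]
Erd\H{o}s--Pomerance--S\'ark\"ozy \cite{EPS} showed that
$S_1^\varphi(x)\ll x\exp\{-(\log x)^{1/3}\}$. For general $h$,
Graham--Holt--Pomerance \cite{GHP} described a parametric family of
solutions and obtained the same bound for the solutions outside it.
Pollack--Pomerance--Trevi\~no \cite{PPT} made that bound uniform in a
range of $h$, and Yamada \cite{Yamada} improved it for fixed $h$. Li
\cite[Theorems~1.1 and~1.4]{Li} then reached the exponent
$(\frac12-o(1))\sqrt{\log x\,\log_2x}$ by rank amplification, a method
that follows many large prime factors of the common totient at once. Our
purpose is to prove Li's two theorems by a much shorter argument. The
closest earlier argument is that of Fatehizadeh--Luca \cite{FL}. They
treat the relation $\sigma(n)\mid\sigma(n+h)$ for fixed $h$, and obtain
the coefficient $1/\sqrt6$ on the same scale.

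We use the notation of \cite{Li} for the parametric family. Let
$\mathcal J_h=\{j\ge1:\rad(j)=\rad(j+h)\}$, and for $j\in\mathcal J_h$ set
\[
 A_j=\frac{j+h}{(j,j+h)},\qquad B_j=\frac{j}{(j,j+h)},\qquad
 \Gamma_j=\varphi(j)A_j.
\]
Call $n$ \emph{diagonal} if there are $j\in\mathcal J_h$ and $r\ge1$ with
\begin{equation}\label{eq:diagonal}
 n=j(A_jr+1),\qquad n+h=(j+h)(B_jr+1),
\end{equation}
where $A_jr+1$ is a prime not dividing $j$ and $B_jr+1$ is a prime not
dividing $j+h$. Let $D_{h,>Y}^\varphi(x)$ count the diagonal integers
$n\le x$ that have such a representation with $P^+(\Gamma_jr)>Y$.

The known ranges and bounds are listed below, in terms of
\[
 L=\log x,\qquad \cR=\sqrt{L\log_2x},\qquad
 \sA=\log_3x+\log_4x-\log2,\qquad G=\sqrt{L\sA}.
\]
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
Source & admissible shifts & bound away from the diagonal\\
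\midrule
\cite{GHP} & fixed $h$ & $x\exp\{-L^{1/3}\}$\\
\cite[Theorem~3.1]{PPT} & $\log h\le L^{1/3}$ & $x\exp\{-L^{1/3}\}$\\
\cite[Theorem~1.2]{Yamada} & fixed $h$ & $x\exp\{-(2^{-1/2}+o(1))G\}$\\
\cite[Theorem~1.1]{Li} & $\log h\le G/\sqrt J$, $J$ fixed
 & $x\exp\{-\sqrt JG+o_J(L/G)\}$\\
\cite[Theorem~1.4]{Li} & $\log h\le T\sim\sA\sqrt{L/\log_2x}$
 & $x\exp\{-(\frac12-o(1))\cR\}$\\
Theorem~\ref{thm:main} & $h\le x$ & $x\exp\{-\frac12\cR+O(\sqrt L)\}$\\
\bottomrule
\end{tabular}
\end{center}

\begin{theorem}[Uniform diagonal decomposition]\label{thm:main}
There are absolute constants $C$ and $x_0$ such that, for $x\ge x_0$,
every integer $1\le h\le x$ and every $2\le Y\le e^{\cR}$,
\begin{equation}\label{eq:main}
 0\le S_h^\varphi(x)-D_{h,>Y}^\varphi(x)
 \le x\exp\{-\tfrac12\cR+C\sqrt L\}.
\end{equation}
For odd $h$ there are no diagonal integers, so $D_{h,>Y}^\varphi(x)=0$.
\end{theorem}

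The next two corollaries are Theorems~1.1 and~1.4 of \cite{Li}, with the
error functions $\varepsilon_J$ and $\varepsilon_{\rm mov}$ of that paper
replaced by zero. In both, the diagonal term vanishes for odd $h$.

\begin{corollary}[Li's fixed-rank theorem]\label{cor:fixed}
Fix an integer $J\ge1$ and put $Y_J=e^{\sqrt JG}$. For $x\ge x_0(J)$,
uniformly for $1\le h\le x$, and in particular for $h\le e^{G/\sqrt J}$,
\[
 S_h^\varphi(x)=D_{h,>Y_J}^\varphi(x)+O\bigl(xe^{-\sqrt JG}\bigr).
\]
\end{corollary}

\begin{proof}
Both $G$ and $\sqrt L$ are $o(\cR)$, so
$\sqrt JG\le\frac12\cR-C\sqrt L$ for $x\ge x_0(J)$. Take $Y=Y_J$ in
Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}[Li's moving-rank theorem]\label{cor:moving}
For large $x$ put
\[
 \eta=\sA^{-1/2},\qquad T=\frac{L\sA}{(1-2\eta)\cR},\qquad
 J=\left\lfloor\frac{(\frac12-2\eta)\cR}{T}\right\rfloor,\qquad
 K=JT,\qquad Z=e^K.
\]
Then $T\sim\sA\sqrt{L/\log_2x}$, $J\sim(\log_2x)/(2\sA)$ and
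$K=(\frac12-2\eta+o(\eta))\cR$. Uniformly for $1\le h\le x$, and in
particular for $h\le e^T$,
\[
 S_h^\varphi(x)=D_{h,>Z}^\varphi(x)+O\bigl(xe^{-K}\bigr).
\]
Hence
$S_1^\varphi(x)\ll x\exp\{-(\frac12-o(1))\sqrt{\log x\,\log_2x}\}$.
\end{corollary}

\begin{proof}
The formula for $T$ holds because $\eta\to0$. Those for $K$ and $J=K/T$
follow from $0\le(\frac12-2\eta)\cR-K<T$ and
$T/(\eta\cR)\sim\sA^{3/2}/\log_2x\to0$. Since
$\eta\cR/\sqrt L=\sqrt{(\log_2x)/\sA}\to\infty$, we have
$K\le\frac12\cR-C\sqrt L$ for large $x$. Take $Y=Z$ in
Theorem~\ref{thm:main}.
\end{proof}

\subsection{Plan of the proof and origin of the ideas}
Write a solution as $n=mp$, $n+h=m'q$, with $p$ and $q$ the largest prime
factors. Put $p=ar+1$ and $q=br+1$, where $r=(p-1,q-1)$. Outside a small
exceptional set, $p$ and $q$ are large and
\[
 b\mid\varphi(m),\qquad q\mid b(m+h)-am.
\]
By the first relation, each $m$ admits few values of $b$ on average. Fix
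$m$ and $b$. If $r$ is small, there are few choices for $q$, and each
confines $p$ to one residue class modulo $q$. If $r$ is large, there are
few choices for $a$, and each confines $q$ to the prime factors of
$b(m+h)-am$. This last integer vanishes only on the diagonal.

Removing friable integers and large square factors is a standard opening
in this subject. The split according to the gcd of the shifted largest
primes appears in \cite[Section~3]{FL}. So does the treatment of a small
gcd by a congruence and the mean value of $\tau(\sigma(m))$. The step
added here is the use of $q\mid b(m+h)-am$ for a large gcd.
Section~\ref{sec:comparison} explains why this both shortens the argument
and yields the coefficient $\frac12$.

The three preliminary lemmas are known, and we prove them for completeness.
Lemma~\ref{lem:rankin} is Rankin's method \cite{Rankin}.
Lemma~\ref{lem:tauphi} is a weak form of an upper bound of
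Luca--Pomerance \cite{LP}, and its first step is due to Titchmarsh
\cite{Titchmarsh}. Lemma~\ref{lem:support} is classical, and it identifies
the diagonal in the same way in \cite{Yamada,Li}. We use no result of
\cite{Li} or \cite{FL}. The smooth-totient theorem, supplier systems,
shifted convolution and encodings of \cite{Li} are not needed.

\subsection{The classical inputs}
The letter $\ell$ always denotes a prime. We quote Chebyshev's bound
$\pi(t)\gg t/\log t$ and the elementary estimates
\begin{equation}\label{eq:elementary}
 \sum_{\ell\le t}\frac1\ell\ll\log_2(3t),\qquad
 \sum_{\ell\le t}\frac{\log\ell}{\ell}\ll\log t,\qquad
 \sum_{d\le t}\frac1{\varphi(d)}\ll\log t,
\end{equation}
all for $t\ge2$. We also quote the Brun--Titchmarsh inequality
\cite[Theorem~2]{MV}, in the form
\begin{equation}\label{eq:BT}
 \#\{\ell\le t:d\mid\ell-1\}\le\frac{2t}{\varphi(d)\log(t/d)}
 \qquad(1\le d<t).
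\end{equation}

\section{Preliminaries}

From now on $x$ is large, $1\le h\le x$, and every implied constant is
absolute. As usual $\tau$ is the divisor function, and $\Psi(t,y)$ counts
the integers $1\le k\le t$ with $P^+(k)\le y$. Put
\[
 y=e^{\cR},\qquad z=\sqrt y,\qquad \delta=\frac{\cR}{2L},\qquad
 \Pi=\prod_{\ell\le y}(1-\ell^{\delta-1})^{-1}.
\]
Then $x^\delta=z$, $y^\delta=\sqrt L$ and $0<\delta\le\frac12$.

\begin{lemma}[Friable integers]\label{lem:rankin}
We have $\Psi(t,y)\le t^{1-\delta}\Pi$ for all $t>0$, and
$\log\Pi\ll\sqrt L$.
\end{lemma}

\begin{proof}
For the first claim, sum $(t/k)^{1-\delta}$ over all $k$ with
$P^+(k)\le y$. For the second, let $\ell\le y$ and
$\theta=\log\ell/\log y$. By convexity,
$\ell^\delta=(\sqrt L)^\theta\le1+\theta\sqrt L$. Hence
\eqref{eq:elementary} gives
\[
 \log\Pi\ll\sum_{\ell\le y}\frac{\ell^\delta}{\ell}
 \le\sum_{\ell\le y}\frac1\ell
 +\frac{\sqrt L}{\log y}\sum_{\ell\le y}\frac{\log\ell}\ell
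 \ll\sqrt L.\qedhere
\]
\end{proof}

\begin{lemma}[Divisors of totients]\label{lem:tauphi}
We have
\[
 \sum_{m\le x}\frac{\tau(\varphi(m))}{m}\le e^{O(\sqrt L)}.
\]
\end{lemma}

\begin{proof}
For $t\ge2$, estimates \eqref{eq:BT} and \eqref{eq:elementary} give
\[
 \sum_{\ell\le t}\tau(\ell-1)
 \le2\sum_{d\le\sqrt t}\#\{\ell\le t:d\mid\ell-1\}
 \ll\frac t{\log t}\sum_{d\le t}\frac1{\varphi(d)}\ll t.
\]
Put $s=1+1/\sqrt L$. By partial summation,
$\sum_\ell\tau(\ell-1)\ell^{-s}\ll1/(s-1)=\sqrt L$. Since
$\tau(uv)\le\tau(u)\tau(v)$, we have
$\tau(\varphi(m))\le\prod_{\ell^k\Vert m}k\,\tau(\ell-1)$. Also
$\sum_{k\ge1}k\ell^{-ks}\le4\ell^{-s}$. Therefore
\[
 \sum_{m\le x}\frac{\tau(\varphi(m))}m
 \le x^{s-1}\sum_{m\ge1}\frac{\tau(\varphi(m))}{m^s}
 \le e^{\sqrt L}\prod_\ell\left(1+\frac{4\tau(\ell-1)}{\ell^s}\right)
 \le e^{O(\sqrt L)}.\qedhere
\]
\end{proof}

\begin{lemma}[Prime support]\label{lem:support}
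The equality $\varphi(j)/j=\varphi(j')/j'$ holds if and only if
$\rad(j)=\rad(j')$.
\end{lemma}

\begin{proof}
Sufficiency follows from $\varphi(j)/j=\prod_{\ell\mid j}(\ell-1)/\ell$.
If the radicals differ, cancel the factors common to the two products.
The largest remaining prime then divides the reduced denominator of
exactly one of them, so they are unequal.
\end{proof}

\section{Extracting the two largest prime factors}

A \emph{solution} is a positive integer $n\le x$ with
$\varphi(n)=\varphi(n+h)$. Call a solution \emph{generic} if
\[
 P^+(n)>y,\qquad P^+(n+h)>y,\qquad
 \ell^2\nmid n(n+h)\quad\text{for all }\ell>y.
\]
For a generic solution put $p=P^+(n)$, $q=P^+(n+h)$ and $r=(p-1,q-1)$,
and define positive integers $m,m',a,b$ by
\begin{equation}\label{eq:data}
 n=mp,\qquad n+h=m'q,\qquad p=ar+1,\qquad q=br+1.
\end{equation}
Then $(a,b)=1$ and $m<x/y$. The condition on squares gives $p\nmid m$
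and $q\nmid mm'$.

\begin{lemma}[Two divisibilities]\label{lem:key}
For a generic solution $n$, put $\Delta=b(m+h)-am$. Then
$b\mid\varphi(m)$ and $q\mid\Delta$. If $\Delta=0$, then $n$ is diagonal.
\end{lemma}

\begin{proof}
Dividing $\varphi(n)=\varphi(n+h)$ by $r$ gives
\begin{equation}\label{eq:totients}
 a\varphi(m)=b\varphi(m').
\end{equation}
As $(a,b)=1$, it follows that $b\mid\varphi(m)$. Next, \eqref{eq:data}
gives
\begin{equation}\label{eq:key}
 q(bm'-am)=b\bigl(m(ar+1)+h\bigr)-am(br+1)=b(m+h)-am,
\end{equation}
so $q\mid\Delta$.

If $\Delta=0$, then \eqref{eq:key} shows that $bm'=am=b(m+h)$, and thus
$m'=m+h$. Dividing \eqref{eq:totients} by $am=bm'$ gives
$\varphi(m)/m=\varphi(m+h)/(m+h)$, so $m\in\mathcal J_h$ by
Lemma~\ref{lem:support}. Finally $a/b$ is the fraction $(m+h)/m$ in
lowest terms. Hence $a=A_m$ and $b=B_m$, and \eqref{eq:data} is a
representation \eqref{eq:diagonal} with $j=m$.
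\end{proof}

\begin{proposition}[Generic solutions off the diagonal]\label{prop:count}
The number of generic solutions that are not diagonal is
\[
 \ll\frac{xL}{z}\sum_{m\le x}\frac{\tau(\varphi(m))}m.
\]
\end{proposition}

\begin{proof}
Fix $m<x/y$ and a divisor $b$ of $\varphi(m)$. By Lemma~\ref{lem:key},
it suffices to show that $O(xL/(mz))$ of the solutions in question have
these values of $m$ and $b$.

\medskip\noindent\emph{Small gcd: $r\le z$.}
There are at most $z$ values of $r$, and each determines $q=br+1$. If
that value occurs for some solution, then $q$ is a prime above $y$ that
does not divide $m$. The congruence $mp\equiv-h\pmod q$ therefore places
$p\le x/m$ in one residue class modulo $q$. This leaves at most
\[
 \frac{x}{mq}+1\le\frac{2x}{my}
\]
values of $p$, and hence of $n=mp$. The case contributes at most
$2xz/(my)=2x/(mz)$ solutions.

\medskip\noindent\emph{Large gcd: $r>z$.}
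Since $mar<n\le x$, there are at most $x/(mz)$ values of $a$. Each
determines $\Delta=b(m+h)-am$. Off the diagonal $\Delta\ne0$, and
$|\Delta|\le2x^2$ because $b,m,h,am\le x$. As $q$ is a prime factor of
$\Delta$, it has $O(L)$ possible values. Each of them determines
$r=(q-1)/b$, and then $n=m(ar+1)$. The case contributes $O(xL/(mz))$
solutions.
\end{proof}

\section{Proof of the diagonal decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n$ is diagonal, then $\varphi(n)=\varphi(j)A_jr$ and
$\varphi(n+h)=\varphi(j+h)B_jr$. These are equal by
Lemma~\ref{lem:support}, which proves the lower bound in \eqref{eq:main}.
If $h$ is odd, exactly one of $j$ and $j+h$ is even, so $\mathcal J_h$ is
empty.

For the upper bound, every solution not counted by $D_{h,>Y}^\varphi(x)$
lies in one of the following three classes.

\medskip\noindent\emph{Solutions that are not generic.}
If $\ell^2\mid n(n+h)$, then $\ell^2\mid n$, or $\ell^2\mid n+h$, or
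$\ell$ divides both $n$ and $h$. We have $n+h\le2x$, and $h$ has $O(L)$
prime factors. By Lemma~\ref{lem:rankin}, this class has size at most
\[
 2\Psi(2x,y)+\sum_{\ell>y}\frac{3x}{\ell^2}
 +\sum_{\substack{\ell\mid h\\ \ell>y}}\frac x\ell
 \ll\frac{x\Pi}z+\frac{xL}y.
\]

\medskip\noindent\emph{Generic solutions that are not diagonal.}
By Proposition~\ref{prop:count} and Lemma~\ref{lem:tauphi}, there are at
most $(x/z)e^{O(\sqrt L)}$ of these.

\medskip\noindent\emph{Diagonal solutions below the cutoff.}
Such a solution is determined by a pair $(j,r)$ with $j\in\mathcal J_h$,
$r\le x/j$ and $P^+(r)\le Y\le y$. A prime dividing $j$ also divides
$j+h$, and hence divides $h$. By Lemma~\ref{lem:rankin}, the number of
pairs is at most
\[
 \sum_{j\in\mathcal J_h}\Psi(x/j,y)
 \le x^{1-\delta}\,\Pi\prod_{\ell\mid h}(1-\ell^{\delta-1})^{-1}
 \le\frac{x\Pi^2}z.
\]
The last step holds because $(1-\ell^{\delta-1})^{-1}$ exceeds $1$ and
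decreases with $\ell$, while $h$ has fewer than $\pi(y)$ prime factors.

\medskip
Since $\log\Pi\ll\sqrt L$, the three classes together contain at most
$(x/z)e^{O(\sqrt L)}$ integers. As $z=e^{\cR/2}$, this proves
\eqref{eq:main}.
\end{proof}

\section{Comparison with the earlier large-gcd estimates}
\label{sec:comparison}

This section is not needed for the proof. In our notation, the arguments
of \cite{Yamada,Li,FL} use the shift equation in the form
\[
 r(bm'-am)=h+m-m',
\]
or its analogue for $\sigma$. The right side involves both cofactors, so
the relation is useful only when $mm'$ is appreciably smaller than $x$.
The complementary range needs a separate count over $p$ and $q$. The right
side of \eqref{eq:key} involves neither $m'$ nor $r$. No case distinction
on $mm'$ arises, and the size of $h$ enters the large-gcd count only
through $\log|\Delta|$.

The same change accounts for the coefficient. Regard $y$ and $z$ as free
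parameters and ignore factors $e^{o(\cR)}$. In \cite[Section~3]{FL} the
range $r>z$ is divided into three subranges by means of a further
parameter $w$. Its contribution is bounded by $xw/z+x/w$, which is at
best $x/\sqrt z$. Balancing this against the small-gcd term $xz/y$ gives
$xy^{-1/3}$. Proposition~\ref{prop:count} bounds the whole range $r>z$ by
$x/z$, and the balance becomes $xy^{-1/2}$. For $y=e^{c\cR}$, the friable
integers contribute $xe^{-\cR/(2c)}$. The two resulting coefficients are
\[
 \max_{c>0}\min\left(\frac c3,\frac1{2c}\right)=\frac1{\sqrt6}
 \qquad\text{and}\qquad
 \max_{c>0}\min\left(\frac c2,\frac1{2c}\right)=\frac12.
\]

\end{document}
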